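\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,url}
\usepackage{hyperref}

\newcommand\F{{\mathbf{F}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\R{{\mathbf{R}}}
\newcommand\s{{\mathfrak{s}}}
\newcommand\w{{\mathfrak{w}}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{fact}[subsection]{Fact}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[subsection]{Question}

\begin{document}

\title[Finding zero-sums in linear time]{Finding zero-sum subsequences in linear time in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher proved that among any $4n-3$ elements of $\Z_n^2$ there are $n$ with sum zero. Alon and Dubiner proved that $O_d(n)$ elements suffice in $\Z_n^d$. Neither proof locates the zero-sum quickly, and dynamic programming works with $n^{d+1}$ states.

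We show that for every fixed $d$ the zero-sum can be found deterministically in time $O(n)$, which is optimal. In the plane the algorithm needs exactly $4n-3$ elements. In higher dimensions, for a prime modulus $p$, it needs at most $\ep p$ elements more than the Erd\H{o}s--Ginzburg--Ziv constant. We obtain a similar result for the Davenport constant.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

\noindent Let $A$ be a sequence of elements of $\Z_n^d$. An {\it $m$-zero-sum} in $A$ is a subsequence of $m$ terms whose sum is zero. The {\it Erd\H{o}s--Ginzburg--Ziv constant} $\s(\Z_n^d)$ is the least $s$ such that every sequence of $s$ terms has an $n$-zero-sum.

Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} showed that $\s(\Z_n)=2n-1$. Reiher \cite{R} proved Kemnitz's conjecture that $\s(\Z_n^2)=4n-3$. In general, Alon and Dubiner \cite{AD} showed that
\begin{equation}\label{eqn:AD}
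\s(\Z_n^d)\le c_d\, n,
\end{equation}
where $c_d$ depends only on $d$. Each of these theorems poses a search problem.

\begin{question}\label{question:1}
Given a sequence which is long enough to force an $n$-zero-sum, how fast can one be found?
\end{question}

For $d=1$ this question has been studied in a series of papers, among them \cite{CI}. Choi, Kang and Lim \cite{CKL} gave a deterministic algorithm with running time $O(n\log n)$, Leung \cite{Le} reached $O(n\log\log\log n)$, and Jo \cite{J} recently obtained the optimal bound $O(n)$.

In dimension one the group is no larger than the input, so an algorithm can afford to keep track of the attainable sums. For $d\ge 2$ this is no longer so. The usual dynamic program has $n^{d+1}$ states, and we know of no earlier algorithm for sequences of length $O_d(n)$ whose exponent is independent of $d$. Recent work on Subset Sum has made much of the theory of subset sums constructive \cite{CMZ,CHMZ,JM}, but it concerns integers, or sets of vectors which are dense in a box. Imran and Ivanyos \cite{II} consider the opposite regime, where the modulus is fixed and $d$ grows.

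We show that linear time is possible in every fixed dimension. Since the output has $n$ terms, this is best possible. The main case is that of the vector space $\F_p^d$, where we can find a zero-sum whenever deleting a small part of the input cannot destroy all of them.

\begin{theorem}[Robust zero-sums can be found in linear time]\label{theorem:robust}
Fix positive integers $d,\ell$ and positive constants $C,\ep$. There is a deterministic algorithm which takes a prime $p$ and a sequence $A$ of at most $Cp$ elements of $\F_p^d$, halts in time $O(p)$, and has the following property. If $A$ retains an $\ell p$-zero-sum whenever at most $\ep p$ of its terms are deleted, then the algorithm returns an $\ell p$-zero-sum of $A$.
\end{theorem}

Thus every upper bound for $\s(\F_p^d)$, however it was proved, becomes algorithmic at the price of $\ep p$ additional terms.

\begin{corollary}[Algorithmic Alon--Dubiner theorem]\label{cor:EGZ}
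Fix $d$ and positive constants $c,\ep$. The following can be found deterministically in time linear in the modulus:
\begin{itemize}
\item a $p$-zero-sum in any sequence of at least $\s(\F_p^d)+\ep p$ elements of $\F_p^d$;
\item an $n$-zero-sum in any sequence of more than $(c+\ep)(n-1)$ elements of $\Z_n^d$, provided that $\s(\F_p^d)\le c(p-1)+1$ for all primes $p$ dividing $n$.
\end{itemize}
\end{corollary}

By \eqref{eqn:AD}, the last proviso holds for every $n$ when $c=2c_d$.

\vskip2mm

{\bf The exact threshold.} A sequence of exactly $\s(\F_p^d)$ terms may lose all its $p$-zero-sums when one term is deleted, so Theorem \ref{theorem:robust} does not apply to it. Nevertheless, we can answer Question \ref{question:1} completely in the plane.

\begin{theorem}[Algorithmic Kemnitz--Reiher theorem]\label{theorem:Kemnitz}
There is a deterministic algorithm which, given $n$ and $4n-3$ elements of $\Z_n^2$, finds $n$ of them with sum zero in time $O(n)$.
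\end{theorem}

This is a consequence of a result for all dimensions. A {\it relation} among vectors $v_1,\dots,v_k\in\F_p^d$ is a list of nonnegative integers $\alpha_1,\dots,\alpha_k$, at least two of them positive, with $\sum\alpha_i=p$ and $\sum\alpha_iv_i=0$. Following Zakharov \cite{Z}, let $\w(\F_p^d)$ be the largest number of vectors admitting no relation. Repeating each of these vectors $p-1$ times gives $\s(\F_p^d)\ge \w(\F_p^d)(p-1)+1$. Gao and Geroldinger \cite{GG} predicted equality.

\begin{conjecture}\label{conj:GG}
$\s(\F_p^d)=\w(\F_p^d)(p-1)+1$.
\end{conjecture}

This is known for $d\le 2$, and Zakharov \cite{Z} proved it for every fixed $d$ up to an error $o(p)$. Our algorithm reaches the exact threshold as soon as the error is bounded.

\begin{theorem}[Search at the exact threshold]\label{theorem:exact}
Fix positive integers $d$ and $K$. There is a deterministic algorithm which, given a prime $p$ with $\s(\F_p^d)\le \w(\F_p^d)(p-1)+K$ and a sequence of $\s(\F_p^d)$ elements of $\F_p^d$, finds a $p$-zero-sum in time $O(p)$.
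\end{theorem}

For $d\ge 3$ we do not prove that this hypothesis holds for all $p$. Our unconditional result in these dimensions is Corollary \ref{cor:EGZ}.

\vskip2mm

{\bf The Davenport constant.} Olson \cite{O} proved that any $d(p-1)+1$ elements of $\F_p^d$ contain a nonempty subsequence with sum zero. Imran and Ivanyos \cite{II} consider how many elements are needed in order to find one efficiently. In fixed dimension, asymptotically nothing is lost even in linear time.

\begin{corollary}[Algorithmic Olson theorem]\label{cor:Davenport}
Fix $d$ and $\ep>0$. Among any $(d+\ep)p$ or more elements of $\F_p^d$, a nonempty subsequence with sum zero can be found deterministically in time $O(p)$.
\end{corollary}

The algorithms cut the input into boundedly many pieces. Each piece lies in an affine subspace and contains a short subsequence which can correct any error parallel to that subspace. What is left is an integer program in a bounded number of variables. The main task is to build the correcting subsequences without listing their sums.

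Section \ref{section:lemmas} collects the tools. Theorem \ref{theorem:robust} is proved in Section \ref{section:robust} and Theorem \ref{theorem:exact} in Section \ref{section:exact}. Section \ref{section:Kemnitz} derives Theorem \ref{theorem:Kemnitz} and the two corollaries.

\vskip .3in

\centerline{\bf Notation}

\vskip .15in

{\it Sequences}. Terms are counted with multiplicity, and a subsequence is a set of positions. We write $\sigma(B)$ for the sum of $B$, and $m^\ast B$ for the set of sums of its $m$-term subsequences. The {\it direction} of an affine subspace $u+H$ is the linear subspace $H$. Hyperplanes are affine.

{\it Computation}. We use the word RAM with words of $\Theta(\log n)$ bits and the usual arithmetic operations. Radix sort orders $O(p)$ keys of $O(\log p)$ bits in time $O(p)$, so multiplicities can be computed in linear time.

{\it Constants}. Implied constants depend on all fixed parameters. Some come from compactness, and we do not estimate them. The prime $p$ is always large in terms of the fixed parameters, since bounded $p$ can be handled by exhaustive search.

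\section{Technical Lemmas}\label{section:lemmas}

We need two known results. The first is the rich hyperplane lemma of Nguyen and Vu, which rests on the expansion estimates of \cite{AD}.

\begin{lemma}[Rich hyperplanes, {\cite[Section 3]{NV}}]\label{lemma:NV}
For every $r\ge1$ and $\delta>0$ there is $\ep_0(r,\delta)>0$ such that the following holds for large $p$. If a sequence $B$ in $\F_p^r$ has at least $\delta p$ terms, and no hyperplane contains $\ep_0(r,\delta)p$ or more of them, then $m^\ast B=\F_p^r$ for some $m$.
\end{lemma}

\begin{theorem}[Integer programming in fixed dimension, \cite{L}]\label{theorem:Lenstra}
For a system of rational linear inequalities in a fixed number of variables, one can find an integer solution, or decide that none exists, in time polynomial in the bit length of the system.
\end{theorem}

A congruence modulo $p$ costs one extra variable. All systems below have $O(1)$ variables and bit length $O(\log p)$, and so are solved in time $(\log p)^{O(1)}$.

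We now describe these systems. Let $E_j=u_j+H_j$, $1\le j\le m$, be affine subspaces of $\F_p^d$. For a nonempty set $S\subset\{1,\dots,m\}$ put
$$
R_S:=\Big\{x\in\F_p^S \ \Big|\ \sum_{j\in S}x_j=0,\ \ \sum_{j\in S}x_ju_j\in\sum_{j\in S}H_j\Big\}.
$$
This space does not depend on the base points $u_j$. A {\it solution} is a nonzero vector $x$ of $m$ nonnegative integers which, on its support $S$, reduces modulo $p$ to an element of $R_S$. Its {\it length} is $\sum x_j$. For instance, if an $\ell p$-zero-sum is made up of $x_j$ terms from $E_j$ for each $j$, then $x$ is a solution of length $\ell p$. Given {\it sizes} $n_1,\dots,n_m$, we call a solution {\it $\delta$-thick} if
$$
\delta p\le x_j\le n_j-\delta p\qquad\mbox{whenever } x_j>0.
$$

To produce thick solutions we pass to a limit. Suppose that $E_1,\dots,E_m$ are given for each $p$ in an infinite sequence of primes, with $m$ fixed. After taking a diagonal subsequence, we may assume the following for every $S$ and every $\xi\in\Z^S$: either $\xi$ is orthogonal to $R_S$ modulo $p$ for all large $p$, or this happens for only finitely many $p$. Let $W_S$ be the group of vectors $\xi$ of the first kind. It has the following properties.

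\begin{itemize}
\item[(W1)] $W_S$ contains $(1,\dots,1)$ and is a direct summand of $\Z^S$. Indeed, if $k\xi\in W_S$ and $k\neq 0$, then $\xi\in W_S$, because $k$ is invertible modulo large primes.
\item[(W2)] If $S'\subset S$, then restriction maps $W_S$ into $W_{S'}$, because extension by zeros maps $R_{S'}$ into $R_S$.
\item[(W3)] For large $p$, the whole of $W_S$ is orthogonal to $R_S$ modulo $p$, because $W_S$ is finitely generated.
\end{itemize}

Call a nonzero vector $\nu\in\R_{\ge0}^m$ with support $S$ {\it integral} if $\langle\xi,\nu\rangle\in\Z$ for all $\xi\in W_S$. This is a version of Zakharov's integer points of a convex flag \cite{Z}.

\begin{lemma}[Limits of solutions]\label{lemma:limit}
Along the subsequence just chosen, the following hold.
\begin{itemize}
\item[(a)] If $p$ is large and $x$ is a solution, then $x/p$ is integral.
\item[(b)] If $\nu$ is integral, then for all large $p$ there is a solution $x^{(p)}$ of length $p\sum\nu_j$, with the same support as $\nu$, such that $x^{(p)}/p\to\nu$.
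\end{itemize}
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:limit})
Part (a) follows from (W3). For (b), let $S$ be the support of $\nu$. Consider the finite subgroups $\Gamma_p=\frac1pR_S$ of the torus $(\R/\Z)^S$, and the closed subgroup $\Gamma$ annihilated by $W_S$. The Fourier coefficient at $\xi$ of the uniform measure on $\Gamma_p$ is $1$ if $\xi$ is orthogonal to $R_S$, and $0$ otherwise. These coefficients converge to the indicator function of $W_S$, which is the Fourier transform of the Haar measure on $\Gamma$. So the measures converge weakly, and every point of $\Gamma$ is a limit of points of $\Gamma_p$.

As $\nu$ represents a point of $\Gamma$, there are integer vectors $x^{(p)}\in\Z^S$ which reduce into $R_S$ and satisfy $x^{(p)}/p\to\nu$. Their entries are eventually positive. The integers $\sum_jx^{(p)}_j/p$ converge to $\sum\nu_j$, and so are eventually equal to it.
\end{proof}

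\begin{lemma}[Thickening]\label{lemma:thick}
For all $d,m,C$ and $\eta>0$ there is $\delta>0$ such that the following holds for large $p$. Suppose that all sizes are at most $Cp$, and that $x$ is a solution with $x_j\le n_j-\eta p$ whenever $x_j>0$. Then there is a $\delta$-thick solution with the same support and length.
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:thick})
Otherwise there is a sequence of counterexamples with $p\to\infty$ and $\delta\to0$. Pass to a subsequence along which Lemma \ref{lemma:limit} holds, the support $S$ and the integer $\sum x_j/p$ are constant, and $n_j/p\to\mu_j$. Take one sufficiently late member of this subsequence and put $\nu:=x/p$. By part (a), $\nu$ is integral. Moreover $0<\nu_j<\mu_j$ for $j\in S$. Part (b) now gives, for all large $p$, solutions of the required support and length which are $\delta'$-thick for a fixed $\delta'>0$. This is a contradiction.
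\end{proof}

By \eqref{eqn:AD} we have $\w(\F_p^d)\le 2c_d$ for all $p$. Apply Lemma \ref{lemma:thick} with at most $2c_d+1$ single points $E_j$, with $n_j=2p$ and $\eta=1$. This gives the following.

\begin{corollary}\label{cor:theta}
There is $\theta=\theta(d)\in(0,1)$ such that the following holds for large $p$. If at most $\w(\F_p^d)+1$ vectors of $\F_p^d$ admit a relation, then they admit one whose positive coefficients are all at least $\theta p$.
\end{corollary}

Note that any $\w(\F_p^d)+1$ vectors, distinct or not, admit a relation.

\section{Proof of Theorem \ref{theorem:robust}}\label{section:robust}

\subsection{Construction of absorbers}

Let $H$ be a linear subspace. An {\it $H$-absorber} consists of a sequence $Z$, an integer $k$, a vector $t$, and a procedure which, given $h\in H$, returns in time $O(p)$ a $k$-term subsequence of $Z$ with sum $t+h$. We refer to it by the name $Z$. The empty sequence is a $\{0\}$-absorber.

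Lemma \ref{lemma:NV} tells us that certain representations exist, but not how to find them. We first find them when the sequence takes few values, by solving the problem approximately and then repairing the error. Put
$$\gamma:=\frac{1}{10(r+1)}.$$

\begin{lemma}[Sequences with few values]\label{lemma:few}
For all $r\ge1$ and $\delta>0$ there is $\ep>0$ such that the following holds. Let $B$ be a sequence in $\F_p^r$ with $\delta p\le|B|<p$ which takes at most $p^\gamma$ values. Then in time $O(p)$ one can find either a value of multiplicity at least $\ep p$, or an $H$-absorber in $B$ with $H\ne\{0\}$.
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:few})
Let $M:=\lfloor p^{1-2\gamma}\rfloor$. Discard the values which occur fewer than $2M$ times, and put $2M$ copies of every other value in reserve. At most $2p^{1-\gamma}$ terms are affected, so the remaining sequence $B_1$ has at least $\delta p/2$ terms.

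Set $\delta_r:=\delta/2$ and $\delta_{j-1}:=\min\{\delta_j,\ep_0(j,\delta_j/3)\}$ for $j=r,\dots,1$. Consider the affine subspaces $E$ which are spanned by values of $B_1$ and contain at least $\delta_{\dim E}\,p$ of its terms. The affine hull of $B_1$ is one of them. Choose one of least dimension $j$, by inspecting all sets of at most $r+1$ values. This takes time $p^{\gamma(r+2)}(\log p)^{O(1)}=o(p)$. If $j=0$, we are done with $\ep=\delta_0$.

Suppose that $j\ge1$. Let $H$ be the direction of $E$, let $B_2$ consist of the terms of $B_1$ in $E$, and let $u_0,\dots,u_j$ be values of $B_2$ which form an affine basis of $E$. By the minimality of $j$, no hyperplane of $E$ contains $\ep_0(j,\delta_j/3)p$ terms of $B_2$. Put $k:=\lfloor|B_2|/2\rfloor$ and apply Lemma \ref{lemma:NV} to the first $k$ terms of $B_2$. For some $m\le k$, their $m$-term sums fill a coset of $H$. Adding $k-m$ fixed terms from the other half, we get
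\begin{equation}\label{eqn:cover}
k^\ast B_2=ku_0+H.
\end{equation}

For $v\in E$, define $c(v)\in\F_p^{j+1}$ by $\sum_ic_i(v)u_i=v$ and $\sum_ic_i(v)=1$. Given $h\in H$, define $y\in\F_p^{j+1}$ by $\sum y_iu_i=ku_0+h$ and $\sum y_i=k$. Let $n_v$ be the multiplicity of $v$ in $B_2$. By \eqref{eqn:cover}, the equation
\begin{equation}\label{eqn:target}
\sum_vx_v\,c(v)=y,\qquad 0\le x_v\le n_v,
\end{equation}
has an integer solution.

We solve \eqref{eqn:target} approximately. Let $Q:=\lceil p^{4\gamma}\rceil$. For each value $v$ and each $0\le x\le n_v$, round the point $x\,c(v)/p$ of $(\R/\Z)^{j+1}$ down to the grid $(\frac1Q\Z/\Z)^{j+1}$. Let $P_v$ be the set of grid points obtained, and store one witness $x$ for each. This takes time $O(p)$ in all. Compute the sumset $\sum_vP_v$, with witnesses, by dynamic programming. This takes time $O(p^\gamma Q^{2(r+1)})=o(p)$.

Rounding moves a sum by at most $p^\gamma/Q$ in each coordinate. So the sumset has a point within this distance of $y/p$, and we pick any such point. Its witnesses satisfy
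$$
\sum_vx_v\,c(v)=y-z \quad\mbox{in }\F_p^{j+1},
$$
where $z$ is an integer vector with $|z_i|\le 2p^{1+\gamma}/Q\le M$.

Take $x_v$ copies of each $v$ from $B_2$, and $M+z_i$ copies of each $u_i$ from the reserve. The sum of these terms is $ku_0+M\sum u_i+h$. Their number is congruent to $k+(j+1)M$ modulo $p$. Both numbers lie between $0$ and $|B|<p$, so they are equal. Thus $B$ is an $H$-absorber.
\end{proof}

Next we remove the restriction on the number of values by repeatedly subtracting nearby vectors. Differencing of this kind goes back to Karmarkar and Karp \cite{KK}; see also \cite{BKW,W}. Here there is an additional requirement: the differences must not concentrate on one value. Pairing the largest vector with the smallest guarantees this.

\begin{lemma}[Differencing]\label{lemma:differencing}
Lemma \ref{lemma:few} remains true, with a smaller $\ep$, for sequences which take any number of values.
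\end{lemma}

\begin{proof}(of Lemma \ref{lemma:differencing})
Represent the terms of $B$ by vectors in $\{0,\dots,p-1\}^r$. A {\it switch} is a pair $(X,Y)$ of disjoint subsequences, and its {\it value} is $\sigma(X)-\sigma(Y)\in\Z^r$. The difference of two disjoint switches $(X,Y)$ and $(X',Y')$ is the switch $(X\cup Y',Y\cup X')$, whose value is the difference of their values.

We build lists $L_0,L_1,\dots$, each consisting of pairwise disjoint switches. The list $L_0$ consists of the switches $(\{b\},\emptyset)$ with $b\in B$. For $i\ge1$, both sides of each switch in $L_i$ will have $2^{i-1}$ terms. The values in $L_i$ will lie in a cube of side $p(2/q)^i$, where $q:=\lceil p^{\gamma/(2r)}\rceil$.

Call a switch of $L_i$ {\it popular} if its value occurs at least $p^{1-\gamma}$ times in $L_i$. If at least half of the switches are popular, stop. Otherwise discard the popular ones, and partition the cube into $q^r$ equal subcubes. In each subcube, sort the switches lexicographically by value, say $b_1\le\dots\le b_N$, and form the differences
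$$
b_{N+1-j}-b_j,\qquad 1\le j\le N/2.
$$
These differences, over all subcubes, make up $L_{i+1}$. They lie in a cube of the required side centered at the origin. One round takes time $O(p)$. For bounded $i$ we have $|L_{i+1}|\ge(|L_i|/2-q^r)/2\ge|L_i|/5$, so $|L_i|\ge5^{-i}\delta p$.

The lexicographic order is compatible with addition. Hence, for $j<j'$, the equality $b_{N+1-j}-b_j=b_{N+1-j'}-b_{j'}$ forces $b_j=b_{j'}$. So one subcube produces any given difference fewer than $p^{1-\gamma}$ times. Therefore
\begin{equation}\label{eqn:mult}
\mbox{for $i\ge1$, each value occurs at most $q^rp^{1-\gamma}=o(p)$ times in $L_i$.}
\end{equation}
Let $i_0:=2r/\gamma+1$. If the process reached $L_{i_0}$, the cube would have side less than $1$ and all values would coincide, contrary to \eqref{eqn:mult}. So it stops at some $i<i_0$.

The popular switches of this $L_i$ number at least $5^{-i_0}\delta p/2$ and take at most $p^\gamma$ values. Their values differ by less than $p$ in each coordinate, so reduction modulo $p$ preserves multiplicities. Apply Lemma \ref{lemma:few} to the reduced values. If $i=0$, its conclusion is the one we want.

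If $i\ge1$, then \eqref{eqn:mult} excludes a value of linear multiplicity, and we get an $H$-absorber for the values, with $H\neq\{0\}$. Given $h\in H$, it selects popular switches whose values add up to $t+h$. Take the side $X$ of each selected switch and the side $Y$ of every other popular switch. The number of terms taken does not depend on $h$, because $|X|=|Y|$. Their sum is $t+h+\sum\sigma(Y)$, where the last sum runs over all popular switches. Thus $B$ is an $H$-absorber.
\end{proof}

\subsection{Partitioning the sequence}

The next lemma is an algorithmic counterpart of the characterization theorem of Nguyen and Vu \cite{NV}.

\begin{lemma}\label{lemma:structure}
For all $d,C$ and $0<\delta<1$ there is $N$ such that the following holds. Let $B$ be a sequence of at most $Cp$ terms in an affine subspace $E\subset\F_p^d$ with direction $H$. In time $O(p)$ one can find a subspace $H'\subset H$, an $H'$-absorber $Z\subset B$ with $|Z|\le\delta p$, and at most $N$ cosets of $H'$ in $E$ which contain all but at most $\delta p$ terms of $B$.
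\end{lemma}

\begin{proof}(of Lemma \ref{lemma:structure})
Let $\delta':=\delta/(d+1)$. Let $\ep$ be a constant which works in Lemma \ref{lemma:differencing} for the parameter $\delta'/2$ and all $r\le d$. Start with $H'=\{0\}$ and $Z=\emptyset$, and repeat the following step.

Call a coset of $H'$ {\it light} if it contains fewer than $\ep p$ terms of $B\backslash Z$. Stop if $H'=H$, or if fewer than $\delta'p$ terms of $B\backslash Z$ lie in light cosets. Otherwise let $Z'$ consist of $\lfloor\delta'p\rfloor$ such terms, and apply Lemma \ref{lemma:differencing} to their images in the affine space $E/H'$. No image has multiplicity $\ep p$ or more. So we obtain an absorber for a subspace $H''/H'$, where $H'\subsetneq H''\subset H$. Then $Z\cup Z'$ is an $H''$-absorber: use $Z'$ to reach the target modulo $H'$, compute the error, and correct it with $Z$. Replace $(H',Z)$ by $(H'',Z\cup Z')$.

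There are at most $d$ replacements, so $|Z|\le d\delta'p$. If we stop with $H'=H$, take the single coset $E$. Otherwise take the cosets which are not light. There are at most $C/\ep$ of them, and they miss at most $|Z|+\delta'p\le\delta p$ terms.
\end{proof}

We need absorbers which are small in terms of the number of pieces. As with strong regularity lemmas and the flag decomposition in \cite{Z}, this is arranged by iteration.

\begin{lemma}[Partition lemma]\label{lemma:partition}
Fix $d,C,\ep>0$ and a function $\delta(\cdot)$ from the positive integers to $(0,1)$. Given a sequence $A$ of at most $Cp$ elements of $\F_p^d$, one can find in time $O(p)$ a partition $A=A_0\cup A_1\cup\dots\cup A_m$, with $m=O(1)$, such that
\begin{itemize}
\item $|A_0|\le\ep p$;
\item each $A_j$, $j\ge1$, lies in an affine subspace $E_j$ with direction $H_j$;
\item each $A_j$, $j\ge 1$, contains an $H_j$-absorber $Z_j$ with $|Z_j|\le\delta(m)p$.
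\end{itemize}
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:partition})
Start with the single piece $A$ in $\F_p^d$. Suppose that round $i\ge1$ begins with $m_i$ pieces. Apply Lemma \ref{lemma:structure} to each of them with the parameter
$$\min\{\delta(m_i),\ 2^{-i}\ep/m_i\}.$$
If $H'=H_j$ for every piece $A_j$, stop. Otherwise replace each piece with $H'\ne H_j$ by its intersections with the cosets supplied by the lemma, and move its other terms to $A_0$. (We always keep at least one coset, and allow empty pieces.) Round $i$ adds at most $2^{-i}\ep p$ terms to $A_0$.

It remains to bound the number of rounds independently of $p$ and $A$. At each round, record the numbers of pieces of dimension $d,d-1,\dots,0$. The record decreases lexicographically, because a piece is only replaced by pieces of smaller dimension. Also $m_{i+1}$ is bounded in terms of $i$ and $m_i$. The sequences of records obeying these two rules form a finitely branching tree with no infinite branch. By K\H{o}nig's lemma the tree is finite. So the number of rounds and pieces is bounded, and only finitely many parameters are ever used.
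\end{proof}

\begin{lemma}[From solutions to zero-sums]\label{lemma:lift}
Take a partition as in Lemma \ref{lemma:partition}, with sizes $n_j:=|A_j|$. In time $O(p)$ one can decide whether there is a $\delta(m)$-thick solution of length $\ell p$, and if so, find an $\ell p$-zero-sum in $A$.
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:lift})
For each possible support $S$, the thick solutions are described by an integer program in $O(1)$ variables. Theorem \ref{theorem:Lenstra} finds such a solution $x$ if there is one.

Let $k_j$ and $t_j$ be the integer and the vector attached to $Z_j$, so that $t_j\in k_ju_j+H_j$. For $j\in S$, thickness gives $0\le x_j-k_j\le|A_j\backslash Z_j|$. Choose any $x_j-k_j$ terms $T_j$ from $A_j\backslash Z_j$. Then $\sigma(T_j)+t_j\in x_ju_j+H_j$. Since $x$ is a solution, linear algebra gives vectors $h_j\in H_j$ with
$$\sum_{j\in S}\big(\sigma(T_j)+t_j+h_j\big)=0.$$
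Ask each $Z_j$ for $k_j$ terms with sum $t_j+h_j$. Together with the $T_j$, these terms form an $\ell p$-zero-sum.
\end{proof}

\subsection{Completing the proof of Theorem \ref{theorem:robust}}

For each $m$, let $\delta(m)$ be the constant of Lemma \ref{lemma:thick} for $\eta=\ep/(4m)$. The algorithm applies Lemma \ref{lemma:partition} with this function and with $\ep/2$, and then runs Lemma \ref{lemma:lift}. It halts in time $O(p)$ on every input.

Suppose that $A$ satisfies the hypothesis of the theorem. Delete $A_0$, and delete $\min\{n_j,\lceil\eta p\rceil\}$ terms from each $A_j$. For large $p$ we have deleted at most $\ep p$ terms, so an $\ell p$-zero-sum remains. Let it use $x_j$ terms of $A_j$. Then $x$ is a solution of length $\ell p$, and $x_j\le n_j-\eta p$ whenever $x_j>0$. As $m$ is bounded, Lemma \ref{lemma:thick} applies for all large $p$ and gives a $\delta(m)$-thick solution of the same length. So the algorithm succeeds. \qed

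\section{Proof of Theorem \ref{theorem:exact}}\label{section:exact}

Write $w:=\w(\F_p^d)$. We show that the method of Section \ref{section:robust} can fail only if almost all terms take one of $w$ values. Such sequences are then treated directly.

\subsection{Sequences without thick solutions}

The following lemma is a stability form of Zakharov's theorem. The observation that $w$ acts as a Helly number is his \cite{Z}. To exploit it we use the argument of Bell \cite{B} and Scarf \cite{S}.

\begin{lemma}[Stability]\label{lemma:stability}
For all $d$ and $0<\tau<1$ there is $\kappa>0$ with the following property. For every $m$ there is $\delta>0$ such that, for large $p$, any affine subspaces $E_1,\dots,E_m$ of $\F_p^d$ with sizes $(w-\kappa)p\le\sum n_j\le wp$ satisfy one of the following.
\begin{itemize}
\item There is a $\delta$-thick solution of length $p$.
\item There are disjoint sets of indices $J_1,\dots,J_w$ and vectors $v_1,\dots,v_w$ such that, for each $i$, we have $E_j=\{v_i\}$ for all $j\in J_i$ and $\sum_{j\in J_i}n_j\ge(1-\tau)p$.
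\end{itemize}
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:stability})
Let $\theta$ be as in Corollary \ref{cor:theta}. Since $w\le 2c_d$, we can choose $\kappa>0$, independently of $p$ and $m$, so that
\begin{equation}\label{eqn:kappa}
w\kappa+2(w+1)\kappa/\theta<\tau.
\end{equation}
Suppose that for some $m$ there are counterexamples with $p\to\infty$ and $\delta\to0$. Pass to a subsequence along which Lemma \ref{lemma:limit} holds, $w$ is constant, and $n_j/p\to\mu_j$. Ignore the indices with $\mu_j=0$. Then all entries of $\mu$ are positive, and $\sum\mu_j\ge w-\kappa$.

Divide the integral probability vectors into {\it classes}: two of them belong to the same class if they have the same support $S$ and the same inner product with every $\xi\in W_S$. The inner products with a basis of $W_S$ are bounded integers, so there are finitely many classes. Each class is convex.

By Lemma \ref{lemma:limit}(b), no class meets the set $D$ of all real vectors which are coordinatewise at most $\mu/(1+\kappa)$. Separate a given class from $D$ by a nonzero linear functional $f$. Its coefficients are nonnegative, because $D$ is unbounded below in each coordinate. After scaling,
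\begin{equation}\label{eqn:f}
f\ge0,\qquad\langle f,\mu\rangle=1+\kappa,
\end{equation}
and $\langle f,\nu\rangle\ge1$ throughout the class. So we can choose functionals $f_1,\dots,f_r$ satisfying \eqref{eqn:f}, with $r$ minimal, such that for every class $\mathcal C$ there is an $i$ with
$$F_i(\mathcal C):=\inf_{\nu\in\mathcal C}\langle f_i,\nu\rangle\ge1.$$

\vskip2mm

{\bf Step 1.} We show that $r\le w$.

Start with thresholds $t_1=\dots=t_r=1$. They have the property that
\begin{equation}\label{eqn:block}
\mbox{every class $\mathcal C$ satisfies $F_i(\mathcal C)\ge t_i$ for some $i$.}
\end{equation}
For $i=1,\dots,r$ in turn, consider the classes with $F_k<t_k$ for all $k\ne i$. Such classes exist, since $r$ is minimal and all $t_k\ge1$. Let $\mathcal C_i$ be one of them with $F_i$ least, and reset $t_i:=F_i(\mathcal C_i)$. This does not decrease $t_i$, and it preserves \eqref{eqn:block}. At the end,
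\begin{equation}\label{eqn:tight}
F_i(\mathcal C_i)=t_i,\qquad F_k(\mathcal C_i)<t_k\quad(k\ne i).
\end{equation}

Let $S_i$ be the support of $\mathcal C_i$. By (W1), the homomorphism $W_{S_i}\to\Z$ defined by $\mathcal C_i$ extends to $\Z^{S_i}$. So there is $z_i\in\Z^{S_i}$ with $\langle\xi,z_i\rangle=\langle\xi,\nu\rangle$ for all $\xi\in W_{S_i}$ and $\nu\in\mathcal C_i$. In particular, the entries of $z_i$ add up to $1$.

Suppose that $r>w$, and fix a large $p$ in our sequence. The $r$ vectors $\sum_jz_{ij}u_j\in\F_p^d$ admit a relation $\alpha$. Let $S$ be the union of the sets $S_i$ with $\alpha_i>0$, and put $y:=\sum\alpha_iz_i\in\Z^S$. Then $\sum y_j=p$ and $\sum y_ju_j=0$, so $y$ reduces into $R_S$. For any choice of $\nu_i\in\mathcal C_i$, the probability vector $\nu:=\sum(\alpha_i/p)\nu_i$ has support $S$. By (W2) and (W3),
$$\langle\xi,\nu\rangle=\langle\xi,y\rangle/p\in\Z\qquad\mbox{for all }\xi\in W_S.$$
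So $\nu$ is integral, and its class $\mathcal C$ does not depend on the choice of the $\nu_i$. At least two of the $\alpha_i$ are positive, so \eqref{eqn:tight} gives
$$F_k(\mathcal C)\le\sum_i\frac{\alpha_i}{p}F_k(\mathcal C_i)<t_k\qquad\mbox{for every }k.$$
This contradicts \eqref{eqn:block}.

\vskip2mm

{\bf Step 2.} We construct the sets $J_i$.

Write $f_{ij}$ for the coefficients of $f_i$, and put $g_j:=\sum_if_{ij}$. The unit vectors are integral, so $\max_if_{ij}\ge1$ for every $j$. By Step 1,
$$\sum_j\mu_j(g_j-1)\le w(1+\kappa)-(w-\kappa)=(w+1)\kappa.$$
Call $j$ {\it good} if $g_j<1+\theta/2$. The other indices have total $\mu$-mass at most $2(w+1)\kappa/\theta$. Let $J_i$ be the set of good $j$ with $f_{ij}\ge1$, and let $J_i$ be empty if $r<i\le w$. These sets partition the good indices. For good $j$ we have
\begin{equation}\label{eqn:indicator}
f_{ij}<1+\theta/2\ \mbox{ if } j\in J_i,\qquad f_{ij}<\theta/2\ \mbox{ if } j\notin J_i.
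\end{equation}
By \eqref{eqn:f}, each $J_i$ has mass at most $1+\kappa$. Hence, by \eqref{eqn:kappa}, each $J_i$ has mass at least
$$(w-\kappa)-2(w+1)\kappa/\theta-(w-1)(1+\kappa)>1-\tau.$$
In particular $r=w$, and $\sum_{j\in J_i}n_j\ge(1-\tau)p$ for large $p$.

\vskip2mm

{\bf Step 3.} We show that, for large $p$, each union $\bigcup_{j\in J_i}E_j$ is a single point.

Suppose that the union for $J_1$, say, contains distinct points $b_0$ and $b_1$. For $2\le i\le w$, choose a point $b_i$ in the union for $J_i$. By Corollary \ref{cor:theta}, the points $b_0,\dots,b_w$ admit a relation $\alpha$ whose positive coefficients are at least $\theta p$. It cannot be supported on $b_0,b_1$ alone, as this would give $\alpha_0(b_0-b_1)=0$ with $0<\alpha_0<p$.

Charge each $\alpha_i$ to the subspace $E_j$ from which $b_i$ was chosen. We obtain a solution $x$ of length $p$, and $\nu:=x/p$ is integral by Lemma \ref{lemma:limit}(a). It is supported on good indices, and gives mass at least $\theta$ to two different sets $J_i$. So it gives mass at most $1-\theta$ to each $J_i$. By \eqref{eqn:indicator}, $\langle f_i,\nu\rangle<1$ for every $i$, contrary to the choice of the $f_i$.

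Thus the second alternative holds for all large $p$ in our sequence of counterexamples, which is absurd.
\end{proof}

\subsection{Completing the proof of Theorem \ref{theorem:exact}}

Let $A$ be the input, and write $|A|=w(p-1)+\Delta$, where $1\le\Delta\le K$. For large $p$, both $w$ and $\Delta$ can be read off from $|A|$. If some value occurs $p$ times we are done, so assume that none does.

Put $\tau:=\min\{\theta,1/3\}$, and let $\kappa$ and $\delta(m)$ be given by Lemma \ref{lemma:stability}. Apply Lemma \ref{lemma:partition} with this function and with $\ep=\kappa/2$, and run Lemma \ref{lemma:lift} with $\ell=1$. If no zero-sum is found, the second alternative of Lemma \ref{lemma:stability} holds. Its vectors $v_i$ are distinct, because $2(1-\tau)>1$. So, by sorting, we can find distinct values $v_1,\dots,v_w$ of multiplicities
$$p-1-a_i\ge(1-\tau)p,\qquad a_i\ge0.$$
Let $B$ consist of the other terms. Then $|B|=a+\Delta$, where $a:=\sum a_i$.

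Using Theorem \ref{theorem:Lenstra}, look for a $p$-zero-sum among the copies of $v_1,\dots,v_w$ in $A$. Suppose there is none. Then the $v_i$ admit no relation, since otherwise Corollary \ref{cor:theta} would give one with all coefficients at most $(1-\theta)p\le(1-\tau)p$.

Any $\Delta$ terms of $B$, together with $p-1$ copies of each $v_i$, form a sequence of length $\s(\F_p^d)$. This sequence has a $p$-zero-sum, which must use a term of $B$. So among any $\Delta$ terms of $B$ there is a nonempty subsequence $T$ such that, for some nonnegative integers $\alpha_k$,
\begin{equation}\label{eqn:packet}
\sigma(T)+\sum_k\alpha_kv_k=0,\qquad |T|+\sum_k\alpha_k=p.
\end{equation}
Let $\alpha_i$ be a largest coefficient. We call $T$, together with $\alpha_k$ copies of $v_k$ for each $k\ne i$, a {\it packet at $v_i$}. It has $g:=p-\alpha_i\ge|T|$ terms, and its sum is $gv_i$.

The algorithm keeps counters $G_1,\dots,G_w$, initially zero. At each step it takes $\Delta$ unused terms of $B$ and finds a packet, say at $v_i$ and with $g$ terms. It marks $T$ as used and adds $g$ to $G_i$. It stops as soon as $G_i>a_i$ for some $i$. Until then, at most $\sum G_k\le a$ terms of $B$ have been used, so $\Delta$ unused terms are available. Since $g\ge1$, there are at most $a+1$ steps. Let the last packet be at $v_i$, with $g$ terms.

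\vskip2mm

{\bf Case 1.} $g>a_i$. Then $\alpha_i\le p-1-a_i$, and $\alpha_k\le p/2\le(1-\tau)p$ for $k\ne i$. So \eqref{eqn:packet} is itself a $p$-zero-sum in $A$.

\vskip2mm

{\bf Case 2.} $g\le a_i$. Then $a_i<G_i\le2a_i\le(1-\tau)p$. The packets at $v_i$ use at most $G_i$ copies of each $v_k$ in total, so they can be realized disjointly in $A$. They contain no copy of $v_i$, and their sum is $G_iv_i$. Adding $p-G_i\le p-1-a_i$ copies of $v_i$ gives a $p$-zero-sum.

\vskip2mm

It remains to find the packets in total time $O(p)$. For a given $T$, Theorem \ref{theorem:Lenstra} solves \eqref{eqn:packet} in time at most $L=(\log p)^{O(1)}$. This is too slow to be done at every step, so we tabulate the small packets in advance.

List all pairs $(t,\alpha)$ with $1\le t\le\Delta$, $t+\sum\alpha_k=p$ and $\max_k\alpha_k\ge p-L$. There are $O(L^{w})$ of them. Store each under the key $(t,-\sum\alpha_kv_k)$ in a trie, writing the keys in base $\lceil\sqrt p\,\rceil$. The trie has depth $O(1)$ and is built in time $O(L^w\sqrt p)=o(p)$.

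At each step, look up $(|T|,\sigma(T))$ for the $2^\Delta-1$ candidates $T$. This takes time $O(1)$. If none is in the table, apply Theorem \ref{theorem:Lenstra} to each candidate, at a cost of $O(L)$. The packet so obtained has more than $L$ terms, so this happens at most $a/L+1$ times. The total time is $O(p)$. \qed

\section{Proof of Theorem \ref{theorem:Kemnitz} and the corollaries}\label{section:Kemnitz}

Composite moduli are handled by the classical reduction of \cite{EGZ,H}, which preserves linear time (as in \cite{J} for $d=1$).

\begin{fact}\label{fact:composite}
Fix $d$ and $c\ge1$. Suppose that for each prime $p$ dividing $n$, a $p$-zero-sum among $\lfloor c(p-1)\rfloor+1$ elements of $\F_p^d$ can be found in time $O(p)$, uniformly in $p$. Then an $n$-zero-sum among more than $c(n-1)$ elements of $\Z_n^d$ can be found in time $O(n)$.
\end{fact}

\begin{proof}(of Fact \ref{fact:composite})
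The case $n=1$ is trivial. Otherwise keep $\lfloor c(n-1)\rfloor+1$ terms, and write $n=pn'$ by trial division. As long as more than $c(p-1)$ terms remain, extract a block of $p$ terms whose sum is divisible by $p$. The number $N$ of blocks satisfies $Np>c(n-1)-c(p-1)$, that is, $N>c(n'-1)$. This takes time $O(n)$. Divide the sums of the blocks by $p$, and solve the resulting instance in $\Z_{n'}^d$ recursively. The $n'$ chosen blocks form an $n$-zero-sum. As $n'\le n/2$, the total time is $O(n)$.
\end{proof}

\begin{proof}(of Theorem \ref{theorem:Kemnitz})
The four points of $\{0,1\}^2$ admit no relation. Together with Reiher's theorem, this gives
$$4p-3\le\w(\F_p^2)(p-1)+1\le\s(\F_p^2)=4p-3.$$
So Theorem \ref{theorem:exact} applies to every prime, with $K=1$. Now use Fact \ref{fact:composite} with $c=4$.
\end{proof}

\begin{proof}(of Corollary \ref{cor:EGZ})
For the first item, keep at most $\lceil(c_d+\ep)p\rceil$ terms and apply Theorem \ref{theorem:robust} with $\ell=1$. For the second, let $p$ divide $n$. If at most $\ep p/2$ terms are deleted from a sequence of more than $(c+\ep)(p-1)$ terms, then more than $c(p-1)$ terms remain, and hence at least $\s(\F_p^d)$. So Theorem \ref{theorem:robust} supplies the hypothesis of Fact \ref{fact:composite} with the constant $c+\ep$.
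\end{proof}

\begin{proof}(of Corollary \ref{cor:Davenport})
We may assume that $\ep<1$. Keep $\lceil(d+\ep)p\rceil$ terms and append $p-1$ zeros, obtaining a sequence $A$ of at most $(d+2)p$ terms. If at most $\ep p$ terms are deleted from $A$, then at least $(d+1)(p-1)+1$ remain. Olson's theorem, applied to the vectors $(v,1)\in\F_p^{d+1}$, shows that these contain an $\ell p$-zero-sum for some $1\le\ell\le d+2$.

It follows that $A$ satisfies the hypothesis of Theorem \ref{theorem:robust}, with $\ep/(d+2)$ in place of $\ep$, for at least one such $\ell$. Otherwise the union of $d+2$ small sets of deleted terms would destroy the zero-sums of all these lengths. Run the algorithm for each $\ell$. The zero-sum it finds has at least $p$ terms, so it is still nonempty after the appended zeros are removed.
\end{proof}

\end{document}
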